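\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\BH}{\mathbb H}
\newcommand{\BR}{\mathbb R}
\newcommand{\BHH}{{\mathbb H}^2\times{\mathbb R}}
\newcommand{\si}{S^1_\infty}
\newcommand{\PI}{\partial_\infty}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Per}{Per}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1:}}
\newcommand{\pstep}[1]{\medskip\noindent{\em Proof of Step #1:}}

\begin{document}

\title[Minimal Surfaces in $\BHH$]{Minimal Surfaces in $\BHH$: Connected Fillings and Connected Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finite union of horizontal circles at infinity of $\BHH$ bounds a connected, properly embedded minimal surface if and only if consecutive circles are less than $\pi$ apart. We also show that any finite families of geodesics with disjoint closures in the two caps occur as the caps of a tall, fillable Jordan curve. This disproves a conjecture of Coskunuzer.
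\end{abstract}

\maketitle

\section{Introduction}

The asymptotic Plateau problem in $\BHH$ is to decide which curves at infinity are spanned by minimal surfaces. Here a {\em curve} is a finite union of disjoint Jordan curves in the boundary of $\overline{\BH^2}\times\overline{\BR}$. In the terminology of \cite{Co3}, a curve $\Gamma$ is {\em fillable} if $\Gamma=\PI\Sigma$ for a complete embedded minimal surface $\Sigma$, and {\em con-fillable} if $\Sigma$ can be taken connected. We always require $\Sigma$ to be proper.

Every graph over $\si$ is fillable \cite{NR}, while curves with thin tails are not \cite{ST}. Coskunuzer characterized the boundaries of area minimizing surfaces, apart from borderline cases \cite{Co1,Co2}. Much less is known about surfaces which do not minimize area; see \cite{KM,FMMR,Co3}. We treat two problems about such surfaces from \cite{Co3}. The first is the following.

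\begin{question}[{\cite[Question 5.3]{Co3}}]\label{q1}
Which curves are con-fillable?
\end{question}

The basic case is a union of horizontal circles. Two circles bound a catenoid exactly when their distance is less than $\pi$ \cite{NR,NSST}. Ferrer, Mart\'in, Mazzeo and Rodr\'iguez developed an existence theory for annuli spanning two graphs \cite{FMMR}. Morabito constructed surfaces with three ends, all close to one horizontal plane, from shrunken Costa--Hoffman--Meeks surfaces \cite{Mo}. To our knowledge, the question was open for three circles at prescribed heights, and for any larger number of circles. We answer it for all unions of circles.

\begin{thm}\label{A}
Let $n\geq2$ and $t_1<\dots<t_n$. The curve $\si\times\{t_1,\dots,t_n\}$ is con-fillable if and only if $t_{j+1}-t_j<\pi$ for all $j$. In this case, for every sufficiently large $k$, it bounds a connected, properly embedded minimal surface with $n$ ends and genus $(k-1)\lfloor\frac{n-1}2\rfloor$.
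\end{thm}

The gaps need not be small, nor related to one another. The idea is to fill every other gap with one catenoid on a common axis, and each remaining gap with a distant ring of $k$ catenoids. The forces within a ring balance those coming from the axis when the ring has radius about $2\log k$.

The second problem concerns curves which reach the caps $\overline{\BH^2}\times\{\pm\infty\}$. A fillable curve meets the open caps in geodesics \cite{KM}. Coskunuzer conjectured that a tall infinite Jordan curve is fillable if and only if these geodesics satisfy a length inequality, called {\em fatness at infinity} \cite[Conjecture 5.6]{Co3}. For disconnected curves no such inequality is needed \cite{Co2}. We show that none is needed for connected curves either.

\begin{thm}\label{B}
Let $\mathcal G^+$ and $\mathcal G^-$ be finite families of geodesics in $\BH^2$, each with pairwise disjoint closures in $\overline{\BH^2}$. There is a tall, fillable Jordan curve which meets the cap $\overline{\BH^2}\times\{\pm\infty\}$ exactly in the closures of the geodesics of $\mathcal G^\pm$. In particular, \cite[Conjecture 5.6]{Co3} is false.
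\end{thm}

Section 2 recalls the model surfaces. Theorems \ref{A} and \ref{B} are proved in Sections 3 and 4. We do not classify all fillable or con-fillable curves, and Section 5 describes what remains open.

\section{Preliminaries}

We write $t$ for the height, and $\rho_p$ for the distance in $\BH^2$ from a point $p$. The graph $t=u(x)$ is minimal if and only if
$$\mathcal M(u):=\Div\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}=0.$$

\subsection{Tall and Fat Curves}
A curve is {\em infinite} if it meets a cap. It is {\em tall} if its complement in $\si\times\BR$ is a union of open rectangles of height greater than $\pi$.

We need only one case of the definition of fatness in \cite[Section 2]{Co2}. Suppose that a cap contains exactly two geodesics of $\Gamma$. They are opposite sides of an ideal quadrilateral, which we truncate by horocycles at the vertices. If $\Gamma$ is fat at infinity, then these two sides have smaller total length than the other two. This fails when the two geodesics are sufficiently close.

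\subsection{Rectangles}
Let $D$ be an open half-plane of $\BH^2$, bounded by a geodesic $\gamma$. The function
$$g_\gamma(x)=\log\coth\big(\tfrac12\dist(x,\gamma)\big),\qquad x\in D,$$
satisfies $\mathcal M(g_\gamma)=0$ \cite{ST}. The asymptotic boundary of its graph is an {\em infinite rectangle}. It consists of $\PI D\times\{0\}$, two vertical rays, and $\gamma\times\{+\infty\}$.

\begin{lem}[\cite{ST,Co1}; see also {\cite[Section 3]{KM}}]\label{rect}
If $b-a>\pi$, there is a continuous function $\varrho:(a,b)\to(0,\infty)$, tending to $\infty$ at both ends, with the following property. For every half-plane $D$, the boundary of
$$\mathcal T(D,a,b)=\{(x,t)\in D\times(a,b):\ \dist(x,\partial D)>\varrho(t)\}$$
is a connected area minimizing surface.
\end{lem}

\subsection{Vertical Catenoids}
For $c>0$ and $\sinh\rho\geq c$, let
$$f_c(\rho)=\int_\rho^\infty\frac{c\,ds}{\sqrt{\sinh^2s-c^2}}.$$
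Then $f_c=2ce^{-\rho}+O(e^{-3\rho})$ as $\rho\to\infty$, and this expansion can be differentiated. The number
$$d(c)=2f_c(\operatorname{arsinh}c)=2\int_1^\infty\frac{c\,dx}{\sqrt{(x^2-1)(1+c^2x^2)}}$$
increases from $0$ to $\pi$ with $c$. The graphs of $a+f_c(\rho_p)$ and $a+d(c)-f_c(\rho_p)$ form a smooth minimal annulus, the {\em catenoid} with center $p$ and boundary $\si\times\{a,a+d(c)\}$.

Let $(\rho,\theta)$ be polar coordinates at $p$. Translations along geodesics through $p$ give Jacobi fields $z\cos\theta$ and $z\sin\theta$ on the catenoid, where $z>0$ is rotationally symmetric and $z=O(e^{-\rho})$.

\begin{lem}[{\cite[Section 2]{FMMR}}]\label{kernel}
Every bounded, square integrable Jacobi field on a catenoid is a linear combination of $z\cos\theta$ and $z\sin\theta$.
\end{lem}

In particular, this applies to Jacobi fields of size $O(e^{-3\rho/4})$.

\section{Con-fillable Unions of Circles}

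We begin with the necessity in Theorem \ref{A}. Obstructions of this kind go back to \cite{NSST}. We include a proof which covers a gap of exactly $\pi$ and assumes nothing outside the gap.

\begin{lem}\label{slab}
Let $\Sigma$ be a properly immersed minimal surface in $\BHH$. If $\PI\Sigma$ misses $\si\times(0,\pi)$, then $\Sigma$ misses $\BH^2\times(0,\pi)$.
\end{lem}

\begin{proof}
Let $r=\rho_o$ for some point $o$. Choose $r_0$ so large that $\Sigma$ has no point with $r\geq r_0$ and $\frac\pi4\leq t\leq\frac{3\pi}4$, and that $f_c(r_0)>\frac\pi4$ for $c=\sinh r_0$.

On $\Sigma\cap\{r\geq r_0,\ 0\leq t\leq\frac\pi4\}$, the function $t-f_c(r)$ is negative on the boundary and tends to $0$ at infinity. If it had a positive maximum, the set of maximum points would be compact, and open in $\Sigma$ by the strong maximum principle. Since $\BHH$ contains no closed minimal surface, $t\leq f_c(r)$ on this set. The same argument applies to $\pi-t$. Hence $\sin t\leq Ce^{-r}$ on $\Sigma'=\Sigma\cap\{0<t<\pi\}$.

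For small $\delta>0$, put $\mu(r)=1-\delta\tanh(r-r_0)$, and choose $\psi$ with $\psi'=\mu\tanh r$. The function $G=e^{\psi(r)}\sin t$ tends to $0$ at the boundary of $\Sigma'$ and at infinity. If $\Sigma'\neq\emptyset$, then $G$ has a maximum on it. At a maximum point, the ambient gradient of $\log G$ is normal to $\Sigma$. By minimality, the trace $T$ of its ambient Hessian on the tangent plane satisfies $T\leq0$.

The gradient is $\psi'\partial_r+\cot t\,\partial_t$. The Hessian has radial, angular and vertical eigenvalues $\psi''$, $\mu$ and $-\csc^2t$. If the gradient vanishes, then $r=0$ and $t=\frac\pi2$, so $T\geq\mu(0)-1>0$. Otherwise,
\begin{align*}
(\psi'^2+\cot^2t)\,T&=\mu(\psi'^2+\cot^2t)+\psi''\cot^2t-\psi'^2\csc^2t\\
&=\mu(\mu-1)(\mu-\cot^2t)\tanh^2r+Y\cot^2t,
\end{align*}
where $Y=2\mu\sech^2r+\mu'\tanh r$. As $|\mu'|\leq\delta e^{2r_0}\sech^2r$, we have $Y\geq\sech^2r$ for small $\delta$.

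If $r\geq r_0$, then $\mu\leq1<\cot^2t$, so $T>0$. If $r<r_0$, then $1<\mu<1+\delta$. For small $\delta$, the last expression is then at least $\mu^2(\mu-1)\tanh^2r+\frac12Y\cot^2t>0$. In every case we contradict $T\leq0$.
\end{proof}

We turn to existence. The proof uses the standard scheme of solving modulo a cokernel and then balancing; see \cite{Ka}. Balanced configurations of necks between parallel planes of $\BR^3$ are due to Traizet \cite{Tr}. Distant necks between {\em vertical} planes of $\BHH$ were glued in \cite{MMR}.

\begin{thm}\label{exist}
For every compact interval $I\subset(0,\pi)$ there is $k_0$ with the following property. If $n\geq2$, all the gaps $t_{j+1}-t_j$ lie in $I$, and $k\geq k_0$, then $\si\times\{t_1,\dots,t_n\}$ bounds a connected, properly embedded minimal surface of genus $(k-1)\lfloor\frac{n-1}2\rfloor$ with $n$ graphical ends.
\end{thm}

\begin{proof}
Constants $C$ depend only on $I$. The symbol $o(1)$ refers to $k\to\infty$, uniformly in $n$, the heights and the parameters below. When we pass to a limit along a subsequence, these data may vary with $k$.

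Define $c_j$ by $d(c_j)=t_{j+1}-t_j$ for $1\leq j<n$, and put $c_n=0$. Fix $o\in\BH^2$. The set $A_j$ of centers of the necks in the $j$-th gap is chosen as follows. For odd $j$, let $A_j=\{o\}$. For even $j$, take a parameter
$$\sigma_j\in[\tfrac12\sigma_j^*,2\sigma_j^*],\qquad\text{where}\quad \sigma_j^*=\frac{2c_j}{3(c_{j-1}+c_{j+1})},$$
and let $A_j$ be the ring of $k$ points at distance $R_j=\log(\sigma_jk^2)$ from $o$, at the angles $2\pi l/k$. Put $A_0=A_n=\emptyset$. The configuration has a dihedral symmetry group of order $2k$. All functions on the surface constructed below will be invariant under this group.

The distance $s_l$ between two points of $A_j$ which are $l$ places apart satisfies $\sinh(s_l/2)=\sinh R_j\sin(\pi l/k)$. Hence, uniformly for $1\leq l\leq k/2$,
\begin{equation}\label{dist}
e^{-s_l}=\frac{1+o(1)}{\sigma_j^2k^4\sin^2(\pi l/k)}\leq\frac C{k^2l^2}.
\end{equation}

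Set $\e_o=k^{-1}$, and $\e_p=k^{-2}$ for a ring point $p$. Let $A$ be the ring with the same angles and radius $2\log k$. Our weight function is
$$w=k^{-1}(\cosh\rho_o)^{-3/4}+k^{-2}\sum_{q\in A}(\cosh\rho_q)^{-3/4}.$$
Direct computation gives
\begin{equation}\label{w1}
\Delta w\leq-\tfrac3{16}w,\qquad |\nabla w|+|\nabla^2w|\leq Cw,\qquad w\leq 2/k.
\end{equation}
Corresponding points of $A$ and of each ring $A_j$ are a bounded distance apart. Together with \eqref{dist}, this shows that, at any bounded distance from a center $p$,
\begin{equation}\label{w2}
C^{-1}e^{-3\rho_p/4}\leq w/\e_p\leq Ce^{-3\rho_p/4}+o(1).
\end{equation}

\step1 Construction of a surface $S$ with mean curvature $O(w)$.

\pstep1 Fix $\rho_0$ exceeding all possible waist radii by at least $1$. Let $\chi$ be a cutoff function which is $0$ on $[0,\rho_0]$ and $1$ on $[\rho_0+1,\infty)$. For $1\leq i\leq n$, the centers on the $i$-th sheet are the points $p\in A_{i-1}\cup A_i$. Put $y_p=f_{c_i}(\rho_p)$ if $p\in A_i$, and $y_p=-f_{c_{i-1}}(\rho_p)$ if $p\in A_{i-1}$. The $i$-th sheet is the graph of
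$$u_i=t_i+\sum_p y_p\prod_{q\neq p}\chi(\rho_q)$$
over the complement of the waist disks; here $p,q$ run over the centers on this sheet. The sheets join to form a smooth connected surface $S$. For $p\in A_j$, the sheets $j$ and $j+1$ form a piece of an exact catenoid over $\{\rho_p\leq\rho_0\}$. The surface $S$ has $n$ ends, and each ring contributes $k-1$ to its genus.

Choose the unit normal $N$ so that $(-1)^i\langle N,\partial_t\rangle\geq0$ on the $i$-th sheet. Choose a smooth vector field $V$ along $S$, with $\langle V,N\rangle>0$, as follows. On the catenoid pieces, $V$ is rotationally symmetric, depends smoothly on $c_j$, and equals $N$ near the waist. On the rest of the $i$-th sheet, $V=(-1)^i\partial_t$.

Let $H(v)$ be the mean curvature of the surface $S_v=\exp(vV)$. Away from the catenoid pieces,
$$H(v)=(-1)^i\mathcal M(u_i+(-1)^iv).$$
We use the norms $\|v\|_l=\sup_{x\in S}w(x)^{-1}|v|_{C^{l,1/2}(B_1(x))}$. We claim that
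\begin{equation}\label{error}
\|H(0)\|_0\leq C.
\end{equation}

Fix a point of a sheet. Let $p$ be the nearest center on that sheet, and put $s=\sum_{q\neq p}e^{-\rho_q}$. The triangle inequality and \eqref{dist} give
$$e^{-\rho_p}s\leq\sum_{q\neq p}e^{-\dist(p,q)}\leq C\e_p,\qquad e^{-\rho_q}\leq e^{-\dist(p,q)/2}\leq C/k\quad(q\neq p).$$
Similarly, a ring point which is $l$ places from the nearest ring point contributes at most $C/(kl)$ to $s$. So $s\leq Ck^{-1}\log k$, and
$$s^3\leq C\,\frac{\log^2k}{k^2}\,k^{-1/4}\sum_{q\neq p}e^{-3\rho_q/4}\leq Cw.$$
If $\rho_p\leq\rho_0+2$, the local H\"older norm of $H(0)$ is at most $Cs\leq C\e_p\leq Cw$. Elsewhere, write $\mathcal M=\Delta+\mathcal C$, where $\mathcal C$ vanishes to third order in the derivatives of the function. Since $\mathcal M(y_q)=0$, we have $\mathcal M(u_i)=\mathcal C(\sum y_q)-\sum\mathcal C(y_q)$. The local H\"older norm of this is at most $C(e^{-2\rho_p}s+s^3)\leq Cw$. This proves \eqref{error}.

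The bound on $s$ also describes the limits of $S$ as $k\to\infty$. Seen from any sequence of base points, $S$ subconverges smoothly, with multiplicity one, to a disjoint union of horizontal planes and catenoids. Indeed, centers belonging to adjacent gaps move infinitely far apart, and outside the catenoid pieces $|u_i-t_i|_{C^3}\leq Ce^{-\rho_p}+o(1)$, with similar bounds for higher derivatives. In particular, $S$ has uniformly bounded geometry.

\medskip

Let $L$ be the linearization of $H$ at $0$. Away from the catenoid pieces, $L$ is the linearization of $\mathcal M$ at $u_i$, so it has no zeroth order term. On a catenoid, $Lv=J(\langle V,N\rangle v)$, where $J$ is the Jacobi operator.

At a ring point $p$, measure $\theta$ from the direction pointing away from $o$. On the complete catenoid centered at $p$, translation in this direction gives a solution $Z$ of $LZ=0$. On both ends,
\begin{equation}\label{Z}
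Z=-f_{c_j}'(\rho)\cos\theta.
\end{equation}
Let $\zeta=\eta Z$, where $\eta\geq0$ is a nonzero, rotationally symmetric cutoff function, supported where $V=N$ and depending smoothly on $c_j$. For even $j$, let $\zeta_j$ be the sum of these functions over the necks of the ring $A_j$.

\step2 For large $k$ and any $F$ with $\|F\|_0<\infty$, there is a unique pair $(v,\lambda)$ with $\|v\|_2<\infty$ such that
\begin{equation}\label{lin}
Lv=F+k^{-2}\sum_{j\text{ even}}\lambda_j\zeta_j,\qquad\int_Sv\zeta_j=0\quad(j\text{ even}).
\end{equation}
Moreover, $\|v\|_2+\max|\lambda_j|\leq C\|F\|_0$.

\pstep2 We first prove the estimate
\begin{equation}\label{apriori}
\sup|v|/w+\max|\lambda_j|\leq C\|F\|_0.
\end{equation}
We do this both on $S$, and on $S\cap\{\rho_o\leq\ell\}$ with $\ell\geq k$ and zero boundary values. If it fails, there is a sequence with $k\to\infty$ for which the left side equals $1$ and $\|F\|_0\to0$.

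By \eqref{w1} and Step 1, we can fix $\rho_1>\rho_0+1$ so that, for large $k$, we have $Lw\leq-w/8$ on the part of each sheet at distance at least $\rho_1$ from its centers. Let $M$ be the maximum of $|v|/w$ on the remaining neck regions. Since $v$ vanishes on the outer boundary or at infinity, the maximum principle gives $|v|\leq(M+8\|F\|_0)w$. So there is a neck, with center $p\in A_j$, such that either $|\lambda_j|\geq\frac13$, or $|v|/w\geq\frac13$ somewhere in its neck region.

Move $p$ to a fixed point. By \eqref{w2} and the Schauder estimates, $v/\e_p$ subconverges to a function $v_\infty$ on a complete catenoid. This function and its gradient are $O(e^{-3\rho/4})$.

If $p=o$, then $v_\infty\neq0$ and $Lv_\infty=0$. Since $k\to\infty$, the function $v_\infty$ is rotationally symmetric. This contradicts Lemma \ref{kernel}.

If $p$ is a ring point, then $Lv_\infty=\lambda_\infty\zeta$ and $(v_\infty,\lambda_\infty)\neq0$. Multiply by $\langle V,N\rangle Z$ and integrate by parts over $\{\rho\leq r\}$. The boundary terms are $O(e^{-3r/4})$, so $\lambda_\infty=0$. As $v_\infty$ is even in $\theta$, Lemma \ref{kernel} shows that it is a multiple of $Z$. But $\int v_\infty\zeta=0$, so $v_\infty=0$. This contradiction proves \eqref{apriori}.

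On the truncated surfaces, \eqref{lin} is a Fredholm problem of index zero, so it is solvable by \eqref{apriori}. Let $\ell\to\infty$ and apply the interior Schauder estimates. Uniqueness follows from \eqref{apriori} on $S$.

\step3 For large $k$ and every $\sigma=(\sigma_j)$, there is a solution of
\begin{equation}\label{nonlin}
H(v)=k^{-2}\sum_{j\text{ even}}\lambda_j\zeta_j,\qquad\int_Sv\zeta_j=0,\qquad\|v\|_2+\max|\lambda_j|\leq C_0,
\end{equation}
where $C_0$ depends only on $I$. The vector $\lambda$ is continuous in $\sigma$, and $S_v$ is properly embedded with $\PI S_v=\si\times\{t_1,\dots,t_n\}$.

\pstep3 Write $H(v)=H(0)+Lv+Q(v)$. Since $S$ has bounded geometry and $w\leq2/k$, on any fixed ball we have, for large $k$,
$$\|Q(v)-Q(v')\|_0\leq Ck^{-1}(\|v\|_2+\|v'\|_2)\|v-v'\|_2.$$
Step 2, \eqref{error} and the contraction principle give a solution of \eqref{nonlin}. It is the only solution of the two equations with $\|v\|_2\leq2C_0$. For fixed $k$, the solutions along a convergent sequence of parameters subconverge locally in $C^2$. By uniqueness, they converge to the solution for the limit parameter. Thus $\lambda$ is continuous.

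Finally, $|v|_{C^2}\leq C/k$. So the surfaces $S_v$ have the same embedded, multiplicity one limits as $S$, and are embedded for large $k$. On each sheet, $u_i\to t_i$ and $v\to0$ at infinity. This gives properness and the asymptotic boundary.

\step4 For every even $j$, with the integral taken over one neck,
\begin{equation}\label{force}
\lambda_j\int\zeta Z=4\pi c_j(c_{j-1}+c_{j+1})\,\frac{\sigma_j-\sigma_j^*}{\sigma_j^2}+o(1).
\end{equation}

\pstep4 Take any sequence with $k\to\infty$, and move a point $p\in A_j$ to a fixed position. We may assume that $\sigma_j$, $\lambda_j$, $c_j$ and $c_{j\pm1}$ converge, and we keep these names for the limits.

Let $q\in A_j$ be $l$ places from $p$. The angle at $p$ between $o$ and $q$ has cosine $\tanh(s_l/2)/\tanh R_j$, which tends to $1$ uniformly in $l$. Hence $o$ and all the other points of $A_j$ converge to the ideal point $\theta=\pi$. For each of these points $q$, uniformly on compact sets,
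$$e^{-\rho_q}=(1+o(1))\,e^{-\dist(p,q)}B,\qquad B=\frac1{\cosh\rho+\sinh\rho\cos\theta}.$$
By \eqref{dist} and the identity $\sum_{l=1}^{k-1}\sin^{-2}(\pi l/k)=(k^2-1)/3$,
$$k^2\sum_{q\in A_j\setminus\{p\}}e^{-\dist(p,q)}\to\frac1{3\sigma_j^2},\qquad k^2e^{-\dist(p,o)}\to\frac1{\sigma_j}.$$

Over any compact part of the exact catenoid centered at $p$, write $S_v$ as $\exp(\tilde vV)$. Thus $\tilde v$ is the sum of $v$ and the contributions of the other centers. Since $j$ is even, $V=\partial_t$ on the lower end and $V=-\partial_t$ on the upper end. By \eqref{w2} and \eqref{nonlin}, $k^2\tilde v$ subconverges to a solution $h$ of $Lh=\lambda_j\zeta$ on the catenoid. On the lower ($-$) and upper ($+$) ends, in the $C^1$ sense,
$$h=a_\pm B+O(e^{-3\rho/4}),\qquad a_\pm=\frac{2c_j}{3\sigma_j^2}-\frac{2c_{j\pm1}}{\sigma_j}.$$
Green's formula gives, for large $r$,
$$\lambda_j\int\zeta Z=\sum_{\pm}\frac{\sinh r}{(1+f_{c_j}'(r)^2)^{3/2}}\int_0^{2\pi}(Z\,\partial_\rho h-h\,\partial_\rho Z)\big|_{\rho=r}\,d\theta.$$
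We have $\int_0^{2\pi}B\cos\theta\,d\theta=-2\pi\tanh(\rho/2)$. By \eqref{Z} and the expansion of $f_{c_j}$, the right side tends to $-2\pi c_j(a_++a_-)$ as $r\to\infty$. This is \eqref{force}.

\medskip

By \eqref{force}, for $k\geq k_0(I)$ we have $\lambda_j<0$ when $\sigma_j=\frac12\sigma_j^*$, and $\lambda_j>0$ when $\sigma_j=2\sigma_j^*$, whatever the other parameters are. The Poincar\'e--Miranda theorem gives a parameter $\sigma$ with $\lambda(\sigma)=0$. The corresponding surface $S_v$ is minimal.
\end{proof}

Lemma \ref{slab} and Theorem \ref{exist} prove Theorem \ref{A}. Since $k_0$ does not depend on $n$, we also obtain infinite stacks.

\begin{cor}
Let $(t_j)_{j\in\mathbb Z}$ be increasing, with gaps in a compact subset of $(0,\pi)$. There is a connected, properly embedded minimal surface whose asymptotic boundary in $\si\times\BR$ is $\si\times\{t_j:j\in\mathbb Z\}$.
\end{cor}

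\begin{proof}
Apply the construction to $t_{1-2m},\dots,t_{2m}$ with a fixed large $k$. As $m\to\infty$, the parameters and the functions $v$ subconverge locally, by \eqref{nonlin}. The limit is a minimal surface of the same form $S_v$ with $\|v\|_2\leq C_0$. The last paragraph of Step 3 applies to it without change.
\end{proof}

\section{Fillable Infinite Jordan Curves}

We now prove Theorem \ref{B}. We join disjoint infinite rectangles by thin vertical strips. Such bridges were used for area minimizing surfaces in \cite{Co1}, and composite barriers appear in \cite{KM}. Our pieces need not minimize area jointly, so we minimize in the complement of an obstacle which keeps them apart.

\begin{proof}[Proof of Theorem \ref{B}]
We describe the construction for $\gamma\in\mathcal G^+$. For $\mathcal G^-$ it is carried out simultaneously, with $t$ replaced by $-t$.

\step1 Construction of a disconnected minimal surface.

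\pstep1 Choose $o\in\BH^2$ on none of the geodesics. Let $D_\gamma$ be the half-plane bounded by $\gamma$ which does not contain $o$. Within each family, these half-planes are nested or disjoint. Let $h_\gamma$ be $4$ times the number of half-planes of the family which contain $D_\gamma$, including $D_\gamma$ itself. Put $U_\gamma=h_\gamma+g_\gamma$ on $D_\gamma$.

The graphs of the functions $U_\gamma$ and the plane $t=0$ are disjoint minimal surfaces. Their vertical distances are at least $4$, because $D_\gamma\subset D_{\gamma'}$ implies $g_{\gamma'}\leq g_\gamma$ on $D_\gamma$. Let $S_0$ be their union. Color the components of its complement alternately, and let $E_0$ be the union of the components of one color.

Over $D_\gamma$, the component of $S_0$ directly below the graph of $U_\gamma$ is the graph of a function $U_\gamma'$. With $h_\gamma'=h_\gamma-4$, it satisfies $h'_\gamma\leq U'_\gamma\leq h'_\gamma+g_\gamma$.

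\step2 Construction of an obstacle $O$ which leaves room for the bridges.

\pstep2 Let $\omega$ be any harmonic function on $\BH^2$ with $0<\omega<1$, and put $\phi=\sqrt\omega$. Then $\Delta\phi=-|\nabla\phi|^2/\phi$. The interior estimates for positive harmonic functions give $|\nabla^2\phi|\leq C$. Therefore, for a fixed small $\delta>0$, independent of $\omega$,
\begin{equation}\label{super}
\sqrt{1+4\delta^2|\nabla\phi|^2}\;\mathcal M(2\delta\phi)\leq2\delta|\nabla\phi|^2(-1+4C\delta^2)\leq0.
\end{equation}

Choose distinct points $\theta_\gamma\in\PI D_\gamma$, none of which is an endpoint of one of the geodesics. Around each $\theta_\gamma$ choose half-planes $P_0\subset P_1\subset P_2\subset P_3\subset D_\gamma$. We suppress their index $\gamma$, and we choose them from the largest to the smallest:
\begin{enumerate}
\item On $\overline{P_3}$ we have $g_\gamma<\delta/8$. The half-planes $P_3$ for different $\gamma$ have disjoint closures, and their ideal arcs contain no endpoint of the geodesics.
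\item Let $\omega$ be the harmonic measure of $\PI P_1\cup(\si\setminus\PI P_3)$. Then $\phi<1/16$ on $\partial P_2$. This holds when $\partial P_2$ is far from both $\partial P_1$ and $\partial P_3$. Note that $\phi\geq1/\sqrt2$ on $\partial P_1\cup\partial P_3$.
\item The region $\mathcal T_\gamma=\mathcal T(\BH^2\setminus\overline{P_0},\,h'_\gamma+\frac\delta2,\,h_\gamma-\frac\delta2)$ contains $\partial P_1\times[h'_\gamma+\frac{3\delta}4,h_\gamma-\frac{3\delta}4]$. By Lemma \ref{rect}, this holds when $\partial P_0$ is far from $\partial P_1$.
\end{enumerate}

Let $O_1$ be the open set obtained from $\BHH$ by removing all points within vertical distance $\delta$ of $S_0$, and all the sets $\{x\in\overline{P_1},\ U'_\gamma\leq t\leq U_\gamma\}$. For each $\gamma$, put
\begin{align*}
O_{2,\gamma}&=\{x\in P_3\setminus\overline{P_1},\ \ h'_\gamma+\tfrac\delta8+2\delta\phi<t<h_\gamma-\tfrac\delta8-2\delta\phi\},\\
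O_{3,\gamma}&=\mathcal T_\gamma\cap(P_2\times\BR).
\end{align*}
Let $O$ be the union of all these open sets. Its closure misses $S_0$.

The closed vertical faces created by our cuts lie inside $O$. By (1) and (3), the faces of $O_1$ and $O_{2,\gamma}$ over $\partial P_1$ lie in $O_{3,\gamma}$. By (2), the face of $O_{3,\gamma}$ over $\partial P_2$ lies in $O_{2,\gamma}$. By (1) and (2), the face of $O_{2,\gamma}$ over $\partial P_3$ lies in $O_1$. All other faces are minimal, or are graphs governed by \eqref{super}. Thus $O$ has the following property.
\begin{itemize}
\item[$(*)$] Near each point of $\partial O$, the set $O$ is a finite union of smooth domains of a single color. The mean curvature vector of each boundary vanishes or points out of the domain.
\end{itemize}

\step3 Construction of the curve $\Gamma$.

\pstep3 Reverse the color on each set $\{x\in P_0,\ U'_\gamma<t<U_\gamma\}$. These sets miss $O$. Up to a null set, this turns $E_0$ into an open set $E$ with piecewise smooth boundary. Let $\Gamma=\PI(\partial E)$.

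The curve $\Gamma$ is obtained from $\PI S_0$ by a band sum along each strip $\PI P_0\times[h'_\gamma,h_\gamma]$. The strips join the components of $\PI S_0$ in the pattern of a tree, so $\Gamma$ is a Jordan curve. It has the required caps. In $\si\times\BR$ it consists of horizontal and vertical edges, whose corners all have heights in $4\mathbb Z$. So every point of $(\si\times\BR)\setminus\Gamma$ is interior to a compact vertical segment of length greater than $\pi$ which misses $\Gamma$. Hence $\Gamma$ is tall.

\step4 The curve $\Gamma$ is fillable.

\pstep4 We use the standard compactness and regularity theory for sets of least perimeter \cite{Gi}. Exhaust $\BHH$ by closed balls $\Omega_m$. Let $F_m$ minimize the perimeter in $\Omega_{m+1}$ among the sets which agree with $E$ outside $\Omega_m\setminus O$. Comparison with $E$ gives local perimeter bounds. So a subsequence converges to a set $F$ which agrees with $E$ on $O$, and which minimizes perimeter under compactly supported changes outside $O$.

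We claim that $F$ minimizes perimeter without any constraint in small balls. This needs proof only near $\partial O$. Let $O'$ be one of the domains in $(*)$, and assume $O'\subset F$; otherwise pass to complements. Moving $\partial O'$ by a transverse Killing field foliates a small ball. The unit normal of the leaves pointing towards the side of $O'$ has nonnegative divergence. For a competitor $F'$ in this ball, the divergence theorem on $O'\setminus F'$ gives $\Per(F'\cup O')\leq\Per(F')$. After adding each of the finitely many domains in turn, the competitor satisfies the constraint. This proves the claim. Therefore $\Sigma=\partial F$ is a smooth, properly embedded minimal surface.

Let $q\in(\si\times\BR)\setminus\Gamma$. By Step 3, there is a thin region $\mathcal T$ as in Lemma \ref{rect} which misses $\partial E$, and whose closure in the compactification is a neighborhood of $q$. Say $\mathcal T\subset E$. Then $F_m\cup\mathcal T$ is a competitor for $F_m$. In $\Omega_{m+1}$ we have
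$$\Per(F_m\cup\mathcal T)+\Per(F_m\cap\mathcal T)\leq\Per(F_m)+\Per(\mathcal T),$$
so $\Per(F_m\cap\mathcal T)\leq\Per(\mathcal T)$. The set $F_m\cap\mathcal T$ is a compactly supported modification of the minimizer $\mathcal T$. Hence it is a minimizer too, and it equals $\mathcal T$ by unique continuation. So $\mathcal T\subset F$.

Thus $F$ agrees with $E$ near every such $q$, and $q\notin\PI\Sigma$. Both colors occur near each point of $\Gamma\cap(\si\times\BR)$, so these points lie in $\PI\Sigma$.

It remains to examine the caps. For large $t$, the complement of $O$ is the union of the layers $\{x\in D_\gamma,\ |t-U_\gamma(x)|\leq\delta\}$. Such a layer accumulates on the upper cap exactly along $\overline\gamma$. Its two sides have different colors, so every vertical segment crossing it at a large height meets $\Sigma$. The same holds at the lower cap. Hence $\PI\Sigma=\Gamma$.

\medskip

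Finally, if $\mathcal G^+$ consists of two sufficiently close geodesics, then $\Gamma$ is a tall, infinite, fillable Jordan curve which is not fat at infinity.
\end{proof}

\section{Final Remarks}

\subsection{The Genus of Connected Fillings}
By Theorem \ref{A}, three or four circles with gaps less than $\pi$ bound connected fillings of every large genus. So even a real analytic curve at infinity gives no upper bound for the genus. Our method says nothing about small $k$, which leaves the following question.

\begin{question}
What is the least genus of a connected filling of $n$ horizontal circles, and how does it depend on the gaps?
\end{question}

\subsection{General Curves}
Question \ref{q1} remains open for general curves. The balancing in Section 3 uses the symmetry of the circles. For pairs of graphs, there are further obstructions to filling by an annulus \cite{FMMR}.

\subsection{Infinite Curves}
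Curves trapped by a Scherk curve are not fillable \cite{Co2,Co3}. By Theorem \ref{B}, their caps also belong to tall, fillable Jordan curves. A classification of tall infinite Jordan curves, as asked for in \cite[Question 5.5]{Co3}, must therefore involve the part of the curve in $\si\times\BR$.

\end{document}
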